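\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\define}[1]{{\bf\boldmath #1}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\Cospan}{\mathrm{Cospan}}
\newcommand{\FinSet}{\mathrm{FinSet}}
\newcommand{\Set}{\mathrm{Set}}

\title{Decorated cospans from undecorated ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $F\colon(\C,+)\to(\D,\otimes)$ be a lax braided monoidal functor on a
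  finitely cocomplete category. Fong proved that $F$-decorated cospans form a
  hypergraph category, into which the ordinary cospans of $\C$ embed. We give a
  short, elementary proof. The decorations on an object form a commutative
  monoid. Cospans carrying a finite \emph{family} of decorations are ordinary
  cospans in a second finitely cocomplete category, and multiplying out the
  family is a surjection onto decorated cospans that preserves composition and
  monoidal product. All the axioms are therefore inherited at once. The same
  argument constructs the functors between decorated cospan categories.
\end{abstract}

\section{Introduction}

Cospans in a category with finite colimits compose by pushout, and sit side by
side by coproduct. With these operations they form a hypergraph category: a
symmetric monoidal category whose wires may be split and joined. Fong's theorem
\cite[Theorem 3.4]{Fo} says that this remains so when each apex $N$ carries a
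decoration $1\to FN$, for a lax braided monoidal functor $F$. In this article we
deduce the decorated statement from the undecorated one.

Two examples suggest how. Suppose first that we decorate a finite set with a
graph. Gluing two graphs along some vertices is a pushout in the category of
graphs, so the laws of gluing are just the laws of pushouts. Suppose next that we
decorate a finite set $N$ with a real function on $\R^N$, such as the power used
by a circuit. Gluing now identifies variables and \emph{adds} the functions. This
is not a pushout, since a sum does not remember its terms. But we may postpone
the addition and keep a list of the terms. They then behave exactly like the
edges of a graph, and gluing is a pushout again. Adding up the list at the end
respects gluing, so every law that holds for lists holds for their sums.

This works for every $F$. We build a finitely cocomplete category $\E$ whose
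objects are objects of $\C$ with a finite family of decorations, and obtain
\[
  \Cospan(\E)\ \supseteq\ \HH \ \xrightarrow{\ \ \Pi\ \ }\ F\Cospan,
\]
where $\HH$ is a full subcategory and $\Pi$ is surjective. The original proof
treats well-definedness, associativity, identities, empty decorations,
interchange and naturality in six separate arguments \cite[Appendix A]{Fo}. Here
a single equation, \eqref{eq:key} below, replaces them all. Fong's second theorem
\cite[Theorem 4.1]{Fo}, on functors, follows in the same way.

The other approaches known to us pass through double categories. Courser
\cite{Co} uses a comma double category. Baez, Courser and Vasilakopoulou
\cite{BCV} combine the monoidal Grothendieck construction \cite{MV} with
Shulman's theorem on monoidal bifibrations \cite{Sh}. Patterson \cite{Pa} uses a
double Grothendieck construction, and a recent preprint \cite{TS}, which we have
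not seen in full, uses a two-sided double category of elements. These works
obtain two-dimensional structure, which we do not. In return, our proof of Fong's
theorem needs nothing beyond finite colimits and commutative monoids.

Several ingredients are known. That only the sets $\D(1,FN)$ matter was observed
by Staton; see \cite{Fo2}. Lemma \ref{lem:monoid} is the discrete case of a
result of Shulman \cite{Sh} and of Moeller and Vasilakopoulou \cite{MV}. The
category $\HH$ is a structured cospan category in the sense of \cite{BC}, and
resembles the cospans of labelled graphs and hypergraphs that present free
hypergraph categories \cite{RSW,Za}. The closest earlier result is
\cite[Theorem 4.1]{BCV}, which identifies decorated with structured cospans when
the decorations on each object form a finitely cocomplete category and
pushforward preserves finite colimits. A \emph{set} of decorations is finitely
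cocomplete only if it is a singleton. Our contribution is to ask for a
surjection instead of an isomorphism, which requires no extra hypothesis, and to
use it to prove the theorem. We have not found this argument in the literature.

\subsection{Outline.}
Section \ref{sec:bg} recalls ordinary cospans. Section \ref{sec:dcc} contains the
whole proof of the main theorem, Section \ref{sec:dcf} treats functors, and
Section \ref{sec:ex} gives examples. The classical facts about ordinary cospans,
on which the original proof also relies, are proved in Appendix \ref{sec:proofs}.

\subsection{Notation.}
We largely keep the notation of \cite{Fo}.
\begin{itemize}
  \item The coherence maps of a braided monoidal category are $a$, $\lambda$,
    $\rho$ and $\sigma$. The symbol $1$ denotes a unit object or an identity.
  \item Coproducts have injections $\iota,\iota'$, copairings $[f,g]$, and
    codiagonals $\nabla=[1,1]$. The map out of the initial object $\varnothing$
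    is $!$.
  \item A lax monoidal functor $(F,\varphi)$ has structure maps
    $\varphi_{N,M}\colon FN\otimes FM\to F(N+M)$ and
    $\varphi_1\colon 1\to F\varnothing$.
\end{itemize}
We work in a universe large enough to contain the given categories.

\section{Background}\label{sec:bg}

\subsection{Cospan categories.}
Let $\E$ have finite colimits. A \define{cospan} $(i,o)$ from $X$ to $Y$ is a
diagram $X\xrightarrow{i}N\xleftarrow{o}Y$; the object $N$ is its \define{apex}.
An isomorphism of cospans from $X$ to $Y$ is an isomorphism of apices commuting
with the legs. The composite of $X\xrightarrow{i}N\xleftarrow{o}Y$ and
$Y\xrightarrow{i'}M\xleftarrow{o'}Z$ is $(ji,j'o')$, where
\[
  N\xrightarrow{\ j\ }N+_YM\xleftarrow{\ j'\ }M
\]
is the pushout of $o$ and $i'$. The sum of any two cospans $(i,o)$ and $(i',o')$
is $(i+i',o+o')$. The objects of $\E$ and the isomorphism classes of cospans make
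up $\Cospan(\E)$. A morphism $f$ of $\E$ gives two cospans, $\vec f=(f,1)$ and
$f^\circ=(1,f)$.

\subsection{Hypergraph categories.}
A \define{hypergraph category} is a symmetric monoidal category with a chosen
commutative monoid $(\mu_X,\eta_X)$ and cocommutative comonoid
$(\delta_X,\epsilon_X)$ on each object $X$. Suppressing associators, these must
satisfy
\[
  (1\otimes\mu)(\delta\otimes1)=\delta\mu=(\mu\otimes1)(1\otimes\delta),
  \qquad \mu\delta=1,
\]
and the monoid and comonoid on $X\otimes Y$ must be the tensor products of those
on $X$ and $Y$. A \define{hypergraph functor} is a strong symmetric monoidal
functor that carries the chosen monoid and comonoid on each object to those on
its image. It is a \define{wide embedding} if it is faithful and bijective on
objects.

Call the identities, the maps $a,\lambda,\rho,\sigma$ and their inverses, and the
maps $\mu,\eta,\delta,\epsilon$ the \define{structure morphisms}. Only one
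feature of the definition will matter to us: \emph{every axiom of a hypergraph
category, including those of its underlying symmetric monoidal category, is an
equation between expressions built by $\circ$ and $\otimes$ from structure
morphisms and arbitrary morphisms.}

The following is classical; see \cite[\S2.1]{RSW2} for the structure, and
Appendix \ref{sec:proofs} for a proof.

\begin{proposition}\label{prop:plain}
  If $\E$ has finite colimits, then $\Cospan(\E)$ is a hypergraph category with
  monoidal product $+$, unit $\varnothing$, coherence maps
  $\vec a,\vec\lambda,\vec\rho,\vec\sigma$, and
  \[
    \mu=\vec\nabla,\qquad \eta=\vec{\,!\,},\qquad
    \delta=\nabla^\circ,\qquad \epsilon={!}^\circ .
  \]
  If $A\colon\E\to\E'$ preserves finite colimits, with canonical isomorphisms
  $\alpha\colon AX+AY\to A(X+Y)$ and $\alpha_1\colon\varnothing\to A\varnothing$,
  then applying $A$ to cospans is a hypergraph functor with coherence maps
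  $\vec\alpha$ and $\vec\alpha_1$.
\end{proposition}

\section{Decorated cospan categories}\label{sec:dcc}

Fix a category $\C$ with finite colimits, a braided monoidal category
$(\D,\otimes)$, and a lax braided monoidal functor
$(F,\varphi)\colon(\C,+)\to(\D,\otimes)$. Let $\Gamma N=\D(1,FN)$ be the set of
\define{decorations} on $N$. For $s\in\Gamma N$, $t\in\Gamma M$ and a morphism
$f$ out of $N$, put
\[
  f_*s=Ff\circ s,\qquad
  s\star t=\varphi_{N,M}\circ(s\otimes t)\circ\lambda^{-1}\in\Gamma(N+M),\qquad
  e_N={!}_*\varphi_1\in\Gamma N .
\]

\begin{definition}[\cite{Fo}]\label{def:dec}
  A \define{decorated cospan} is a pair $(c,s)$, where $c$ is a cospan in $\C$
  and $s$ is a decoration on its apex. An isomorphism $(c,s)\to(c',s')$ is an
  isomorphism of cospans $n$ with $n_*s=s'$. The composite and monoidal product
  are
  \[
    (d,t)\circ(c,s)=\big(d\circ c,\ [j,j']_*(s\star t)\big),\qquad
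    (c,s)\otimes(d,t)=(c+d,\ s\star t).
  \]
  The objects of $F\Cospan$ are those of $\C$, and its morphisms are the
  isomorphism classes of decorated cospans.
\end{definition}

We need two lemmas. The first lets us multiply decorations, and the second lets
us postpone doing so.

\begin{lemma}\label{lem:monoid}
  The product $s\cdot t=\nabla_*(s\star t)$ makes $\Gamma N$ a commutative monoid
  with unit $e_N$. Each $f_*$ is a homomorphism, and
  \begin{equation}\label{eq:copair}
    [f,g]_*(s\star t)=f_*s\cdot g_*t .
  \end{equation}
\end{lemma}

\begin{proof}
  Evaluated on decorations, the naturality, associativity, unit and braiding
  axioms for $\varphi$ read
  \begin{align*}
    (f+g)_*(s\star t)&=f_*s\star g_*t, &
    a_*\big((s\star t)\star u\big)&=s\star(t\star u),\\
    \lambda_*(\varphi_1\star s)&=s, &
    \sigma_*(s\star t)&=t\star s.
  \end{align*}
  (The coherence maps of $\D$ drop out by their naturality, the triangle axiom,
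  and the identities $\lambda_1=\rho_1$ and $\sigma_{1,1}=1$, valid in any
  braided monoidal category \cite{JS}.) Since $[f,g]=\nabla\circ(f+g)$, the first
  equation gives \eqref{eq:copair}. Since $f\circ\nabla=[f,f]$ and
  $f\circ{!}={!}$, each $f_*$ then preserves products and $e$. By
  \eqref{eq:copair},
  \[
    (s\cdot t)\cdot u=[\nabla,1]_*\big((s\star t)\star u\big),\quad
    s\cdot(t\cdot u)=[1,\nabla]_*\big(s\star(t\star u)\big),\quad
    e_N\cdot s=[!,1]_*(\varphi_1\star s).
  \]
  So the other three equations give associativity, the unit law and
  commutativity, because $[1,\nabla]\circ a=[\nabla,1]$, $[!,1]=\lambda$ and
  $\nabla\circ\sigma=\nabla$.
\end{proof}

Let $\E$ be the comma category $\FinSet\downarrow\Gamma$. An object is a pair
$(N,S)$, with $N$ in $\C$ and $S\colon K\to\Gamma N$ a family of decorations
indexed by a finite set $K$. A morphism $(N,S)\to(N',S')$ is a morphism
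$f\colon N\to N'$ together with a function $u\colon K\to K'$ such that
$f_*S=S'u$.

\begin{lemma}\label{lem:colim}
  The category $\E$ has finite colimits, computed separately in $\C$ and in
  $\FinSet$.
\end{lemma}

\begin{proof}
  Given a finite diagram of objects $(N_x,S_x\colon K_x\to\Gamma N_x)$, take
  colimit cocones $j_x\colon N_x\to N$ and $u_x\colon K_x\to K$. The latter is
  also a colimit in $\Set$, so there is a unique $S\colon K\to\Gamma N$ with
  $Su_x=(j_x)_*S_x$ for all $x$. A cocone to $(N',S')$ induces unique maps
  $f\colon N\to N'$ and $u\colon K\to K'$. They satisfy $f_*S=S'u$, because this
  holds after precomposing with each $u_x$.
\end{proof}

\begin{theorem}[{Fong \cite[Theorem 3.4]{Fo}}]\label{thm:main}
  Let $\C$ have finite colimits, let $(\D,\otimes)$ be braided monoidal, and let
  $(F,\varphi)\colon(\C,+)\to(\D,\otimes)$ be lax braided monoidal. Then the
  operations of Definition \ref{def:dec} make $F\Cospan$ a hypergraph category,
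  in particular a symmetric monoidal category, and $c\mapsto(c,e)$ is a wide
  embedding of hypergraph categories
  \[
    \Cospan(\C)\hookrightarrow F\Cospan .
  \]
\end{theorem}

\begin{proof}
  Regard each object of $\C$ as an object of $\E$ with the empty family. These
  objects include $\varnothing$ and are closed under $+$. So by Lemma
  \ref{lem:colim} and Proposition \ref{prop:plain} they span a full subcategory
  $\HH\subseteq\Cospan(\E)$ that is a hypergraph category.

  A morphism of $\HH$ is a cospan $c$ in $\C$ with a finite family $S$ of
  decorations on its apex, taken up to isomorphism of cospans and bijective
  reindexing. The structure morphisms are those of $\Cospan(\C)$, with empty
  families. Since the feet have empty index sets, Lemma \ref{lem:colim} gives
  \[
    (d,T)\circ(c,S)=(d\circ c,\ j_*S\sqcup j'_*T),\qquad
    (c,S)\otimes(d,T)=(c+d,\ \iota_*S\sqcup\iota'_*T),
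  \]
  where $\sqcup$ is disjoint union of families.

  Now multiply out the family, setting $\Pi(c,S)=(c,\prod S)$. By Lemma
  \ref{lem:monoid} this is a well-defined map $\HH(X,Y)\to F\Cospan(X,Y)$. It is
  surjective, as a decoration is the product of a one-member family. By the same
  lemma,
  \begin{equation}\label{eq:key}
    \textstyle
    \prod(f_*S\sqcup g_*T)\ =\ f_*(\prod S)\cdot g_*(\prod T)
    \ =\ [f,g]_*\big((\prod S)\star(\prod T)\big).
  \end{equation}
  Taking $(f,g)=(j,j')$ shows that $\Pi$ preserves $\circ$. Taking
  $(f,g)=(\iota,\iota')$, so that $[f,g]=1$, shows that it preserves $\otimes$.
  In particular, the operations of Definition \ref{def:dec} are well defined on
  isomorphism classes: they are computed by viewing decorations as one-member
  families, operating in $\HH$, and applying $\Pi$.

  Give $F\Cospan$ the monoidal product $+$ on objects, and the $\Pi$-images of
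  the structure morphisms of $\HH$. Consider any instance of any hypergraph
  category axiom in $F\Cospan$, and lift the arbitrary morphisms in it along
  $\Pi$. The lifts have the same sources and targets, so we obtain an instance of
  the same axiom in $\HH$. That equation holds, and its image under $\Pi$ is the
  one we started with. Hence $F\Cospan$ is a hypergraph category, and $\Pi$ is a
  strict hypergraph functor.

  Finally, equipping cospans with the empty family is a strict hypergraph functor
  $\Cospan(\C)\to\HH$. Its composite with $\Pi$ is $c\mapsto(c,e)$. This is the
  identity on objects, and it is faithful because an isomorphism of decorated
  cospans is an isomorphism of cospans.
\end{proof}

The structure morphisms just obtained are those of $\Cospan(\C)$ decorated by
$e$, so the hypergraph structure is exactly that of \cite{Fo}. The proof also
gives the following.

\begin{corollary}
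  The category $F\Cospan$ is a quotient of a full subcategory of an ordinary
  cospan category, by a strict hypergraph functor that is full and the identity
  on objects.
\end{corollary}

\begin{remark}
  If $\D$ is only monoidal and $F$ only lax monoidal, then $F\Cospan$ is still a
  category \cite[Proposition 3.2]{Fo}. This is not needed above, but it too
  follows quickly. Lemma \ref{lem:monoid} survives without commutativity, the
  right unit law being proved like the left. So a composite is decorated by
  $j_*s\cdot j'_*t$. This expression respects isomorphisms, since the induced
  isomorphism of pushouts commutes with $j$ and $j'$, and it makes identity
  cospans decorated by $e$ into identities. Both bracketings of a triple
  composite have as apex the colimit of $N\leftarrow Y\to M\leftarrow Z\to P$,
  and as decoration the product, in order, of the three decorations pushed
  forward to it.
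\end{remark}

\section{Functors between decorated cospan categories}\label{sec:dcf}

Functors descend along $\Pi$ just as the axioms do.

\begin{theorem}[{Fong \cite[Theorem 4.1]{Fo}}]\label{thm:functors}
  Let $(F,\varphi)\colon(\C,+)\to(\D,\otimes)$ and
  $(G,\gamma)\colon(\C',+)\to(\D',\boxtimes)$ be as in Theorem \ref{thm:main}.
  Let $A\colon\C\to\C'$ preserve finite colimits, with canonical isomorphisms
  $\alpha$. Let $(B,\beta)\colon\D\to\D'$ be lax monoidal, and let
  $\theta\colon BF\Rightarrow GA$ be a monoidal natural transformation. For
  $s\in\Gamma N$ put $\vartheta s=\theta_N\circ Bs\circ\beta_1$. Then
  \[
    TX=AX,\qquad T(c,s)=(Ac,\vartheta s)
  \]
  defines a hypergraph functor $(T,\tau)\colon F\Cospan\to G\Cospan$, with
  $\tau=(\vec\alpha,e)$. It is strict if and only if $(A,\alpha)$ is.
\end{theorem}

\begin{proof}
  Use primes for the constructions of Section \ref{sec:dcc} applied to $G$. As
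  $\theta$ is natural, $\vartheta(f_*s)=(Af)_*\vartheta s$, so $T$ is well
  defined. The unit axiom for $B$ gives
  $B\lambda^{-1}\circ\beta_1=\beta_{1,1}\circ(\beta_1\boxtimes\beta_1)\circ\lambda^{-1}$.
  Together with the naturality of $\beta$ and the monoidality of $\theta$, this
  yields
  \[
    \vartheta(s\star t)=\alpha_*(\vartheta s\star\vartheta t),\qquad
    \vartheta\varphi_1=(\alpha_1)_*\gamma_1 .
  \]
  Since $A\nabla\circ\alpha=\nabla$ and $A{!}\circ\alpha_1={!}$, each
  $\vartheta\colon\Gamma N\to\Gamma'AN$ is a monoid homomorphism.

  The functor $\E\to\E'$ given by $(N,S)\mapsto(AN,\vartheta S)$ and
  $(f,u)\mapsto(Af,u)$ preserves finite colimits, by Lemma \ref{lem:colim}. By
  Proposition \ref{prop:plain} it induces a hypergraph functor
  $\widehat T\colon\HH\to\HH'$, whose coherence maps are the $\vec\alpha$ with
  empty families. As $\vartheta$ is a homomorphism, $T\Pi=\Pi'\widehat T$. As
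  $\Pi$ is surjective, each equation required of $(T,\tau)$ is therefore the
  $\Pi'$-image of the same equation for $\widehat T$, and so holds. Lastly,
  $(\vec\alpha,e)$ is an identity exactly when $\alpha$ is.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Commutative monoids.}
When $\C$ is the terminal category and $\D=\Set$, the functor $F$ is just a
commutative monoid, and $F\Cospan$ is that monoid viewed as a one-object
category. Here $\HH$ is the monoid of finite multisets of its elements, and $\Pi$
is the usual surjection from a free commutative monoid.

This example shows that passing to a quotient cannot be avoided. In any cospan
category, the endomorphisms of $\varnothing$ are the isomorphism classes of
objects under $+$. Only the identity is invertible, since $N+M\cong\varnothing$
forces $N$ to be initial. So for the monoid $\mathbb Z/2$ there is no faithful
strong monoidal functor from $F\Cospan$ to any ordinary cospan category.

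\subsection{Labelled graphs and electrical circuits.}
Conversely to Lemma \ref{lem:monoid}, a functor from $\C$ to commutative monoids
is lax braided monoidal as a functor to $(\Set,\times)$, with
$\varphi(s,t)=\iota_*s\cdot\iota'_*t$ and $\varphi_1$ the unit. Natural
homomorphisms between such functors are monoidal transformations.

For a finite set $N$, let $FN$ be the free commutative monoid on
$N\times N\times(0,\infty)$. Its elements are graphs on $N$ whose edges are
labelled by resistances. (We use multisets of edges because named edge sets do
not give a lax symmetric monoidal functor to $\Set$ \cite[\S5]{BC}.) Let $GN$ be
the additive monoid of functions $Q\colon\R^N\to\R$, with
$(f_*Q)(\psi)=Q(\psi\circ f)$. Sending an edge $(x,y,r)$ to the function
\[
  \psi\longmapsto \tfrac1r\big(\psi(y)-\psi(x)\big)^2
\]
commutes with pushforward, and so extends to a natural homomorphism
$F\Rightarrow G$. Theorem \ref{thm:functors} then gives a hypergraph functor
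taking an open circuit of resistors to its power function, as in \cite{Fo,BF}.

\appendix
\section{Appendix: Proofs}\label{sec:proofs}

We prove Proposition \ref{prop:plain}. No decorations appear here.

\subsection{Composition and monoidal product.}
Both operations respect isomorphism, by uniqueness of colimits. Both bracketings
of a triple composite have as apex a colimit of
$N\leftarrow Y\to M\leftarrow Z\to P$, with the same induced legs, so composition
is associative. Pushing out along an identity gives
\[
  (i,o)\circ\vec u=(iu,o),\qquad v^\circ\circ(i,o)=(i,ov),
\]
and in particular the identity laws. A coproduct of pushout squares is a pushout
square, and $1+1=1$, so $+$ is a functor.

\subsection{Coherence and naturality.}
The map $u\mapsto\vec u$ is a functor preserving $+$. So the coherence axioms,
the commutative monoid axioms, and the compatibility of the monoids with $+$ are
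inherited from $(\E,+)$. The map $u\mapsto u^\circ$ is a contravariant functor
preserving $+$, and $\vec v=(v^{-1})^\circ$ for invertible $v$. This gives the
corresponding axioms for the comonoids.

Suppose that isomorphisms $u,n,v$ satisfy $ni=i'u$ and $no=o'v$. Then $n$ is an
isomorphism of cospans $(i,ov^{-1})\to(i'u,o')$, that is,
\begin{equation}\label{eq:nat}
  \vec v\circ(i,o)=(i',o')\circ\vec u .
\end{equation}
Taking $u,n,v$ to be components of $a$, $\lambda$, $\rho$ or $\sigma$ proves that
the coherence maps are natural.

\subsection{The Frobenius and special laws.}
We have $\delta\mu=(\nabla,\nabla)$. The composite
$(1\otimes\mu)(\delta\otimes1)$ is given by the pushout of $\nabla+1$ and
$1+\nabla$. A cocone on these consists of maps $[p,q]$ and $[r,s]$ out of $X+X$
with $[p,p,q]=[r,s,s]$, which says $p=q=r=s$. So this composite is also
$(\nabla,\nabla)$, and the other Frobenius law is symmetric. As $\nabla$ is an
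epimorphism, its pushout with itself is $X$, and so $\mu\delta=1$.

\subsection{Functors.}
As $A$ preserves pushouts, it acts functorially on cospans. The maps $\vec\alpha$
are natural by \eqref{eq:nat}, and inherit their coherence from $(A,\alpha)$.
Applying $u\mapsto\vec u$ and $u\mapsto u^\circ$ to the equations
$A\nabla\circ\alpha=\nabla$ and $A{!}\circ\alpha_1={!}$ shows that the monoids
and comonoids are preserved. \qed

\begin{thebibliography}{99}

\bibitem{BC} J.~C. Baez and K. Courser, Structured cospans, \emph{Theory Appl.
Categ.} 35 (2020), 1771--1822.

\bibitem{BCV} J.~C. Baez, K. Courser and C. Vasilakopoulou, Structured versus
decorated cospans, \emph{Compositionality} 4(3) (2022). arXiv:2101.09363.

\bibitem{BF} J.~C. Baez and B. Fong, A compositional framework for passive linear
networks. arXiv:1504.05625.

\bibitem{Co} K. Courser, A bicategory of decorated cospans. arXiv:1605.08100.

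\bibitem{Fo} B. Fong, Decorated cospans, \emph{Theory Appl. Categ.} 30 (2015),
1096--1120. arXiv:1502.00872.

\bibitem{Fo2} B. Fong, Decorated corelations. arXiv:1703.09888.

\bibitem{JS} A. Joyal and R. Street, Braided tensor categories, \emph{Adv. Math.}
102 (1993), 20--78.

\bibitem{MV} J. Moeller and C. Vasilakopoulou, Monoidal Grothendieck
construction, \emph{Theory Appl. Categ.} 35 (2020), 1159--1207.

\bibitem{Pa} E. Patterson, Structured and decorated cospans from the viewpoint of
double category theory. arXiv:2304.00447.

\bibitem{RSW} R. Rosebrugh, N. Sabadini and R.~F.~C. Walters, Generic commutative
separable algebras and cospans of graphs, \emph{Theory Appl. Categ.} 15 (2005),
164--177.

\bibitem{RSW2} R. Rosebrugh, N. Sabadini and R.~F.~C. Walters, Calculating
colimits compositionally. arXiv:0712.2525.

\bibitem{Sh} M. Shulman, Framed bicategories and monoidal fibrations,
\emph{Theory Appl. Categ.} 20 (2008), 650--738.

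\bibitem{TS} \emph{The two-sided double category of elements and its role in
constructing double categories of decorated cospans}, preprint, 2026.
arXiv:2612.28289.

\bibitem{Za} F. Zanasi, Rewriting in free hypergraph categories.
arXiv:1712.09495.

\end{thebibliography}

\end{document}
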